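\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\textbf{A short proof of the classical solvability of the multidimensional thin film problem in the case of partial wetting.}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Degtyarev's theorem that the thin film equation with quadratic mobility and a prescribed nonzero contact angle has, in any dimension and for a short time, a unique classical solution with a smooth free boundary. Up to lower order terms the linearised operator is the square of $h_0\Delta$, where $h_0$ is the initial height. This reduces the boundary regularity to the Dirichlet and the Neumann problem for the Poisson equation. The proof loses no H\"older exponent from the initial datum and gives uniqueness in a wider class.
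\end{abstract}

\section{Introduction.}\label{s1}

The subject of this paper is the free boundary problem for the thin film equation with quadratic mobility and a nonzero contact angle. In one dimension, classical solutions with a nonzero angle were constructed by Kn\"upfer \cite{K1,K2}. For the zero angle we mention the H\"older theory \cite{GK} and the multidimensional results \cite{J,Se,GP}. For a nonzero angle in several dimensions the only proof known to us is that of Degtyarev \cite{D}. It rests on a separate theory of weighted spaces \cite{DS} and on a Liouville theorem \cite{DL}. It proceeds through blow-up estimates in a half-space, the solution of model problems by the Fourier and Laplace transforms, a regularizer, and the inverse function theorem. We prove the same theorem without these tools, quoting only standard facts on uniformly elliptic and parabolic equations.

Let $\Omega\subset R^N$, $N\ge1$, be a bounded domain with boundary $\Gamma$, and let $0<T\le1$. The unknowns are a bounded, relatively open set $Q\subset R^N\times[0,T]$, with sections $Q_t$ and lateral boundary $S_T$, and a function $h(y,t)$ such that
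\begin{gather}
h_t+\nabla\cdot(h^2\nabla\Delta h)=0,\quad h>0\quad\text{in }Q,\label{1.1}\\
h=0,\quad \partial_nh=g\quad\text{on }S_T,\label{1.2}\\
Q_0=\Omega,\quad h(\cdot,0)=h_0.\label{1.3}
\end{gather}
The normal $n$ is always the outward spatial one. We call a solution \emph{regular} if $h$ extends to a $C^1$ function on $R^N\times[0,T]$, has continuous $y$-derivatives up to order four in $Q$, and $\operatorname{dist}(y,\partial Q_t)^2|D^4h|$ is bounded.

We use the spaces of \cite{D}. Let $\gamma\in(0,1)$, $\Omega_T=\Omega\times[0,T]$, $\Gamma_T=\Gamma\times[0,T]$. Let $d$ be as smooth as $\Gamma$, positive in $\Omega$, and equal to $\operatorname{dist}(x,\Gamma)$ near $\Gamma$. Put
\begin{equation}\label{1.4}
\langle f\rangle=\sup\ \max\{d(x),d(\bar x)\}^{\gamma/2}\frac{|f(x,t)-f(\bar x,t)|}{|x-\bar x|^{\gamma}}
+\sup\frac{|f(x,t)-f(x,\bar t)|}{|t-\bar t|^{\gamma/4}} .
\end{equation}
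The spaces $Y=C^{\gamma,\gamma/4}_{\gamma/2}(\overline\Omega_T)$ and $X=C^{4+\gamma,\frac{4+\gamma}4}_{2,\gamma/2}(\overline\Omega_T)$ have the norms
\[
\|f\|_Y=\sup|f|+\langle f\rangle,\qquad \|u\|_X=\sup|u|+\|u_t\|_Y+\|d^2D^4u\|_Y .
\]
The time-independent elements of $X$ form $C^{4+\gamma}_{2,\gamma/2}(\overline\Omega)$. Any other weight of class $C^{1+\gamma}$ comparable with the distance gives the same spaces, since the quotient of two such weights lies in $C^\gamma$. On $Q$ the spaces are defined by the same formulas, with a weight comparable with $\operatorname{dist}(y,\partial Q_t)$.

Our assumptions are
\begin{gather}
\Gamma\in C^6,\qquad h_0\in C^{4+\gamma}_{2,\gamma/2}(\overline\Omega),\qquad h_0>0\ \text{ in }\Omega,\label{1.5}\\
g\in C^2(R^N\times[0,1]),\quad g\le-\nu<0,\qquad h_0=0,\ \ \partial_nh_0=g(\cdot,0)\ \text{ on }\Gamma.\label{1.6}
\end{gather}

\begin{theorem}\label{T1}
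Let \eqref{1.5}, \eqref{1.6} hold. There is $T_0=T_0(\Omega,g,h_0,\gamma)>0$ such that for $T\le T_0$ problem \eqref{1.1}--\eqref{1.3} has exactly one regular solution. It satisfies $h\in C^{4+\gamma,\frac{4+\gamma}4}_{2,\gamma/2}(\overline Q)$, and
\[
S_T=\{(x+u(x,t)n(x),t):(x,t)\in\Gamma_T\},\qquad u\in C^{2+\gamma/2,1+\gamma/4}(\Gamma_T).
\]
\end{theorem}

This contains the main theorem of \cite{D}. There $\Gamma\in C^{7+\gamma}$ and $h_0$ has a H\"older exponent $\gamma'>\gamma$, which implies \eqref{1.5} by Lemma \ref{L2} below. Moreover, every solution in the class considered there is regular.

The method is based on the identity
\[
\nabla\cdot(\rho^2\nabla\Delta u)=\rho\Delta(\rho\Delta u)-\rho\,\Delta\rho\,\Delta u,\qquad\rho=h_0 .
\]
If $\rho\Delta(\rho\Delta u)$ is known, then $v=\rho\Delta u$ solves a Dirichlet problem and $u$ solves a Neumann problem, both for the Laplacian. An energy estimate controls all time derivatives of a solution of the homogeneous parabolic equation. The two Poisson problems then give its expansion at the boundary, and a dyadic sum in time gives the Schauder estimate directly in $\Omega$. The nonlinear problem is solved by a contraction in an $L_2$ norm on a ball of $X$. The weaker norm matters: for $g\in C^2$ the map $u\mapsto g(x+un,t)$ need not be Lipschitz in the H\"older norm of the boundary data.

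Several ingredients are borrowed. The test function $\Delta u$ combined with Hardy's inequality, and the singular term $d^2\log d$, occur in \cite{D}. Iterated $L_2$ estimates of time derivatives occur in \cite{DL}. For linear mobility and zero angle, the linearised operator is expressed through a degenerate second order operator in \cite{Se}. Our change of variables is the von Mises transformation in the global form of \cite{DH}. Conjugation with a weight follows \cite{Da}, and the dyadic summation is in the spirit of \cite{C,W}. Contraction in a weak norm on a ball of a strong norm is a classical device \cite{M}. In one dimension, uniqueness by an $L_2$ comparison at equal heights is proved in \cite{TC}.

Section \ref{s2} contains auxiliary facts. In Section \ref{s3} we pass to a fixed domain, and in Section \ref{s4} we estimate the nonlinear terms. Sections \ref{s5} and \ref{s6} treat the linear problem in $L_2$ and in H\"older classes. Theorem \ref{T1} is proved in Section \ref{s7}.

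\section{Auxiliary assertions.}\label{s2}

Throughout, $\alpha=\gamma/2<1/2$ and $\Lambda=1+|\log d|$. Positive constants $C$, $c$ do not depend on $T$, and $\omega(T)$ denotes a bounded quantity which tends to zero with $T$. The symbol $\|\cdot\|$ without an index is the $L_2$ norm over the cylinder under consideration. The \emph{collar} is a fixed thin neighbourhood of $\Gamma$ in which $d$ is the distance. We fix a smooth function $\chi=\chi(d)$, $0\le\chi\le1$, supported in the collar and equal to $1$ near $\Gamma$.

For boundary data we use the norm of $Z=C^{1+\alpha,\frac{1+\alpha}2}(\Gamma_T)$,
\[
\|G\|_Z=\sup_t\|G(\cdot,t)\|_{C^{1+\alpha}(\Gamma)}+\sup_x\|G(x,\cdot)\|_{C^{(1+\alpha)/2}[0,T]} .
\]
We also use $\|G\|_*$, the norm in the Slobodetskii space $W_2^{1/2,1/4}(\Gamma\times(T-2,T))$ of $G$ extended by zero to $t<0$.

\subsection{Classical results.}

Besides standard embedding and interpolation inequalities, interior estimates for $\Delta^2$ and for the heat equation, and Hardy's inequality $\|v/d\|_{L_p}\le C\|\nabla v\|_{L_p}$ for $v|_\Gamma=0$, $1<p<\infty$, we use three facts.

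\medskip
\noindent\textbf{(P)} (\cite{ADN,Mo}) Let $B'\Subset B$ be concentric balls, $2\le p<\infty$, and $\Gamma\in C^3$. If $v\in W^1_2(\Omega\cap B)$ vanishes on $\Gamma$ and $\Delta v\in W_p^{-1}$ (respectively $L_p$), then $v\in W^1_p$ (respectively $W^2_p$) in $\Omega\cap B'$. If $w\in W^2_2(\Omega\cap B)$, $\partial_nw=0$ on $\Gamma$, and $\Delta w\in L_p$ (respectively $C^{1/2}$), then $w\in W^2_p$ (respectively $C^{5/2}$) in $\Omega\cap B'$. In each case the norm obtained is bounded by the norms assumed finite. The constants are uniform over domains with uniform $C^3$ bounds.

\medskip
\noindent\textbf{(H)} (\cite[Ch.~IV, \S\S5, 9]{LSU}, \cite{LM}) On a fixed time interval, the problem $V_t=\Delta V$, $\partial_nV=G$ with zero initial value defines a bounded map $G\mapsto V$ from $W_2^{1/2,1/4}$ to $W_2^{2,1}$. For $G$ vanishing initially, it is bounded from $C^{1+\alpha,(1+\alpha)/2}$ to $C^{2+\alpha,1+\alpha/2}$. The trace of the gradient is bounded from $W_2^{2,1}$ to $W_2^{1/2,1/4}$.

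\medskip
\noindent\textbf{(S)} (\cite{Sol}) Let $\rho\ge c$, $\|\rho\|_{C^4(B_{1/2})}\le C$ and $c\le\tau\le4$. Let $w\in W_2^{4,1}(B_{1/2}\times(-\tau,0))$ and $f=w_t+\rho\Delta(\rho\Delta w)\in C^{\gamma,\gamma/4}$. Then
\[
\|w\|_{C^{4+\gamma,1+\gamma/4}(B_{1/4}\times[-\tau/2,0])}\le C'(\|f\|_{C^{\gamma,\gamma/4}}+\|w\|).
\]
If $w(\cdot,-\tau)=0$, then $-\tau/2$ may be replaced by $-\tau$.

\subsection{Weighted H\"older spaces.}

The space $Y$ is an algebra and is preserved by composition with Lipschitz functions. Its seminorm can be checked locally.

\begin{lemma}\label{L2}
Suppose that, for $|x-\bar x|\le c\,d(x)$ and $|t-\bar t|\le c\,d(x)^2$,
\[
|f(x,t)-f(\bar x,t)|\le Md(x)^{-\alpha}|x-\bar x|^\gamma,\qquad |f(x,t)-f(x,\bar t)|\le M|t-\bar t|^{\gamma/4}.
\]
Then $\langle f\rangle\le CM$, and for all pairs of points
\begin{equation}\label{2.1}
|f(x,t)-f(\bar x,\bar t)|\le CM(|x-\bar x|+|t-\bar t|^{1/2})^\alpha .
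\end{equation}
The hypotheses hold, with $CM$ in place of $M$, if $|\nabla f|\le Md^{\alpha-1}$ and $|f_t|\le Md^{\alpha-2}$, respectively.
\end{lemma}

\begin{proof}
Call a step admissible if it is covered by the hypothesis. An admissible step at depth $d\approx\lambda$ changes $f$ by at most $CM\lambda^\alpha$. Let $s=|x-\bar x|+|t-\bar t|^{1/2}$ and $\lambda_0=\min(s,c)$. Move each of the two points which has $d<\lambda_0$ along the normal to the depth $\lambda_0$. Every dyadic layer is crossed in a bounded number of admissible steps, so $f$ changes by at most $CMs^\alpha$. The new points can be joined in $\{d\ge c\lambda_0\}$ by a bounded number of admissible steps of size at most $Cs$. This proves \eqref{2.1}. If $|x-\bar x|>c\,d(x)$, then $\max\{d(x),d(\bar x)\}\le C|x-\bar x|$, so \eqref{2.1} also bounds the remaining quotients in \eqref{1.4}. The last assertion is the mean value theorem.
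\end{proof}

In particular $d^{1/2}\in Y$. We collect the lower order derivatives in the vector
\[
\ell(u)=(u,\ \nabla u,\ d^{1/2}D^2u,\ d^{3/2}D^3u).
\]

\begin{lemma}\label{L3}
Let $u\in X$.

(a) $\|dD^3u\|_Y+\|\ell(u)\|_Y+\sup\Lambda^{-1}|D^2u|\le C\|u\|_X$.

(b) If $u(\cdot,0)=0$, then $\|\ell(u)\|_Y\le\omega(T)\|u\|_X$.

(c) $\|\nabla u\|_Z\le C\|u\|_X$, and $u\in C^{2+\alpha,1+\alpha/2}(\Gamma_T)$.

(d) If, instead of $u\in X$, we only know that $|u|+|u_t|+d^2|D^4u|\le M$, then $d|D^3u|+\Lambda^{-1}|D^2u|\le CM$ and $\|\nabla u\|_{C^{3/4,3/8}(\overline\Omega_T)}\le CM$.
\end{lemma}

\begin{proof}
Let $\|u\|_X=1$, $\phi=u(\cdot,t)-u(\cdot,\bar t)$ and $r=|t-\bar t|^{1/2}$. Away from $\Gamma$ the function $\phi$ is $O(r^2)$ in $C^\gamma$ and $O(1)$ in $C^{4+\gamma}$. By interpolation,
\begin{equation}\label{2.2}
|D^k\phi|\le C_\varepsilon r^{(1+\gamma)/2}\quad\text{for }k\le3,\ d\ge\varepsilon .
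\end{equation}
Hence $\psi=d^2\nabla d\cdot\nabla(\chi D^3u)$ is bounded in $Y$. In normal coordinates $(x',\lambda)$, $\lambda=d$, with $\psi=0$ outside the collar,
\[
\lambda\chi D^3u(x',\lambda,t)=-\int_1^\infty\psi(x',s\lambda,t)\,s^{-2}ds .
\]
The dilation $\lambda\mapsto s\lambda$ multiplies the constant of Lemma \ref{L2} by at most $Cs^\alpha$. Therefore $\|dD^3u\|_Y\le C$.

Next, for any $\varphi\in C^3(\Omega)$, $x\in\Omega$ and $0<r\le1$,
\begin{equation}\label{2.3}
r^{-1}|\nabla\varphi(x)|+\Lambda(x)^{-1}|D^2\varphi(x)|\le C\Big(r^{-2}\operatorname*{osc}_{\Omega\cap B_r(x)}\varphi+\sup d|D^3\varphi|\Big).
\end{equation}
If $d(x)\ge cr$, this is the usual interpolation inequality on a ball. Otherwise we apply that inequality at depth $cr$ on the normal through $x$, and integrate $|D^3\varphi|\le d^{-1}\sup d|D^3\varphi|$ along the normal once and twice.

With $\varphi=u(\cdot,t)$ and $r=1$ we get $|\nabla u|+\Lambda^{-1}|D^2u|\le C$. Since $u_t$ satisfies \eqref{2.1}, the oscillation of $\phi$ over $B_r(x)$ is at most $Cr^{2+\alpha}$. Thus \eqref{2.3} gives
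\begin{equation}\label{2.4}
r^{-1}|\nabla\phi|+\Lambda^{-1}|D^2\phi|+d|D^3\phi|+d^2|D^4\phi|\le Cr^\alpha .
\end{equation}
As $\alpha<1/2$, the pointwise bounds obtained show that $|\ell(u)|+d^{1-\alpha}|\nabla\ell(u)|\le C$. If $u(\cdot,0)=0$, then \eqref{2.4} with $\bar t=0$ replaces $C$ here by $CT^{\alpha/2}$. The time quotient of $\ell(u)$ in \eqref{1.4} is at most $C(T^{1/2}+d^{1/2}\Lambda)$ by \eqref{2.4}, and at most $C_\varepsilon T^{1/4}$ for $d\ge\varepsilon$ by \eqref{2.2}. So it is at most $\omega(T)$. Lemma \ref{L2} now gives (a) and (b).

For (c), the time regularity of $\nabla u$ is contained in \eqref{2.4}. Let $\partial_e$ be the derivative along one of the tangential fields $e_i-(\partial_id)\nabla d$ in the collar. The function $\partial_e(dD^2u)=d\,\partial_eD^2u$ is of class $C^\alpha$ up to $\Gamma$. Its boundary value is zero, because $dD^2u\to0$ uniformly as $d\to0$. Hence $|\partial_eD^2u|\le Cd^{\alpha-1}$, and so $|\nabla(\partial_e\nabla u)|\le Cd^{\alpha-1}$. By Lemma \ref{L2}, $\partial_e\nabla u$ is bounded in $C^\alpha$ up to $\Gamma$. Thus $\nabla u$ is bounded in $C^{1+\alpha}(\Gamma)$. Together with $u_t\in C^{\alpha,\alpha/2}$ this proves (c).

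In (d), integration along normals bounds $dD^3u$ and $\Lambda^{-1}D^2u$, and hence $\nabla u$ in $C^{3/4}(\overline\Omega)$. Inequality \eqref{2.3} gives $|\nabla\phi|\le CMr$.
\end{proof}

\subsection{Weighted Sobolev spaces and the boundary data.}

Let $\mathcal W$ be the space of functions with finite norm
\[
\mathcal N(w)=\|w\|_{W_2^{2,1}}+\|dD^3w\|+\|d^2D^4w\| .
\]
By Lemma \ref{L3}, it contains $X$ and the functions in part (d). Put $r_*=1+\operatorname{diam}\Omega$.

\begin{lemma}\label{L4}
(a) For $1<p<\infty$,
\[
\|dD^3w\|_{L_p}+\|d^2D^4w\|_{L_p}\le C_p(\|d^2\Delta^2w\|_{L_p}+\|D^2w\|_{L_p}).
\]
The norms may be taken over $\Omega$, or over $\Omega\cap B'$ on the left and $\Omega\cap B$ on the right, where $B'\Subset B$.

(b) For $0<r\le r_*$ and $\delta>0$,
\[
\big\|\min(1,d/r)^{1/2}(|D^2w|+d|D^3w|)\big\|+r^{-1}\|\nabla w\|\le\delta\mathcal N(w)+C_\delta r^{-2}\|w\| .
\]
\end{lemma}

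\begin{proof}
Cover $\Omega$ by balls whose radii are a small multiple of $d$ and whose doubles have bounded overlap. For (a), apply on each ball the interior estimate for $\Delta^2$ to $w$ minus an affine function, use Poincar\'e's inequality, and sum. In (b) the gradient term is standard. Where $d\le\delta^2r$, the weight is at most $\delta$. On the remaining balls, sum the interpolation inequalities $\|d^{k-2}D^kw\|\le\delta\|d^2D^4w\|+C_\delta\|d^{-2}w\|$, $k=2,3$.
\end{proof}

\begin{lemma}\label{L5}
Let $V_t=\Delta V$ in $\Omega_T$, $\partial_nV=G$ on $\Gamma_T$, and $V(\cdot,0)=0$. Then $\mathcal N(V)\le C\|G\|_*$. If $G\in Z$ and $G(\cdot,0)=0$, then $\|V\|_X\le C\|G\|_Z$.
\end{lemma}

\begin{proof}
Extend $G$ and $V$ by zero to $t<0$ and use (H) on $(T-2,T)$. The function $U=D^2V$ solves the heat equation. Its interior estimates on the cylinders $B_{cd}(x)\times(t-cd^2,t)$, summed over a covering, give $\|d\nabla U\|+\|d^2D^2U\|\le C\|U\|$. In the H\"older case we apply them to $U$ minus a constant and get
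\[
d^{k+2j}|D^k\partial_t^jU|\le Cd^\alpha\|G\|_Z,\qquad k+j\ge1 .
\]
Now Lemma \ref{L2} applies to $V_t=\operatorname{tr}U$ and to $d^2D^2U$.
\end{proof}

\section{Reduction of the problem to a fixed domain.}\label{s3}

Write $\rho=h_0=ad$. Near $\Gamma$ the function $a$ is the average of $\nabla d\cdot\nabla\rho$ over a normal segment. By \eqref{1.5}, \eqref{1.6} and Lemma \ref{L3}, it lies between positive constants and $|\nabla a|\le C\Lambda$. Differentiating $\rho=ad$, we find by induction
\begin{equation}\label{3.1}
|\nabla\rho|\le C,\qquad|D^2\rho|\le C\Lambda,\qquad d^{k-1}|D^ka|\le C\Lambda\quad(1\le k\le4).
\end{equation}
Our linear operator is $L=\partial_t+A$, where
\begin{equation}\label{3.2}
Au=\rho\Delta(\rho\Delta u)=\rho^2\Delta^2u+2\rho\nabla\rho\cdot\nabla\Delta u+\rho\Delta\rho\,\Delta u .
\end{equation}
The last term equals $a(d^{1/2}\Delta\rho)(d^{1/2}\Delta u)$. Hence $L$ is bounded from $X$ to $Y$, and from $\mathcal W$ to $L_2$.

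Take the collar so thin that $\nabla d\cdot\nabla h_0\ge c$ in it. Put $\xi=-\chi\nabla d$ and $\theta=1-\chi$. Then $m_0=\theta-\xi\cdot\nabla h_0\ge c$ in $\overline\Omega$. On $\Gamma$ we have $\xi=n$ and $m_0=-g(\cdot,0)$. We describe both $Q$ and $h$ by one function $u$ on $\Omega_T$:
\begin{equation}\label{3.3}
\Phi(x,t)=x+u\xi,\qquad Q_t=\Phi(\Omega,t),\qquad h(\Phi(x,t),t)=H:=h_0+\theta u .
\end{equation}
Let $\mathbf p=(\nabla_yh)\circ\Phi$ and $m=\theta-\xi\cdot\mathbf p$. Differentiation of \eqref{3.3} gives
\begin{equation}\label{3.4}
m\,u_t=h_t\circ\Phi,\qquad m\nabla u=\mathbf p-\nabla h_0+u\big((D\xi)^{\top}\mathbf p-\nabla\theta\big).
\end{equation}
Fix $\varepsilon_0>0$ so small that, whenever $|u|+|\nabla u|\le\varepsilon_0$, the map $\Phi(\cdot,t)$ is a uniformly bi-Lipschitz embedding, $H\ge cd$, and $m\ge c$. Then $\mathbf p=(D\Phi)^{-\top}\nabla H$ is a smooth function of $u$, $q=\nabla u$ and the data. By \eqref{3.4},
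\begin{equation}\label{3.5}
\mathbf p=\nabla h_0,\qquad\partial\mathbf p/\partial q=m_0I\qquad\text{at }u=0,\ q=0 .
\end{equation}

Let $\kappa(x)$ be the vector formed by $\xi$, $\theta$ and their derivatives up to order four, and by
\[
\theta/d,\quad d^{1/2},\quad a,\quad\nabla h_0,\quad d^{1/2}D^2h_0,\quad dD^3h_0,\quad d^2D^4h_0 .
\]
By Lemma \ref{L3} and \eqref{3.1}, $\kappa\in Y$.

\begin{lemma}\label{L6}
For $|u|+|\nabla u|\le\varepsilon_0$, problem \eqref{1.1}--\eqref{1.3} for the pair \eqref{3.3} takes the form
\begin{equation}\label{3.6}
Lu=F[u]\ \text{ in }\Omega_T,\qquad\partial_nu=G[u]\ \text{ on }\Gamma_T,\qquad u(\cdot,0)=0,
\end{equation}
where
\[
F[u]=\mathcal A(\kappa,u,\nabla u)\cdot(dD^3u,d^2D^4u)+\mathcal B(\kappa,\ell(u)),\qquad G[u]=\mathcal G(x,t,u,\nabla u).
\]
The functions $\mathcal A$, $\mathcal B$ are smooth, $\mathcal G\in C^2$, and
\begin{equation}\label{3.7}
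\mathcal A(\kappa(x),0,0)=0,\qquad\mathcal G_q(x,t,0,0)=0,\qquad\mathcal G(x,0,0,0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{1.1} reads
\begin{equation}\label{3.8}
u_t+m^{-1}\big(H^2\Delta_y^2h+2H\,\mathbf p\cdot\nabla_y\Delta_yh\big)=0,\qquad H=d\,(a+u\theta/d).
\end{equation}
We obtain $D_y^kh$ by applying $\nabla_y=(D\Phi)^{-\top}\nabla_x$ to $\mathbf p$ exactly $k-1$ times. So it is a sum of terms, each of which is a smooth function of $(\kappa,u,\nabla u)$ times a product of factors $D^{k_i}u$ or $D^{k_i}h_0$, with $k_i\ge2$ and $\sum(k_i-1)\le k-1$. In \eqref{3.8} the terms with $k=4$ carry the factor $d^2$, and those with $k=3$ the factor $d$.

Apart from $d^2D^4u$ and $dD^3u$, every resulting product is a monomial in the components of $\kappa$ and $\ell(u)$. Indeed, with each derivative acting on $u$ or on $h_0$,
\begin{gather*}
d^2D^3D^2=(d^{3/2}D^3)(d^{1/2}D^2),\qquad d^2(D^2)^3=d^{1/2}(d^{1/2}D^2)^3,\\
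d\,(D^2)^2=(d^{1/2}D^2)^2,
\end{gather*}
and the other products have powers of $d^{1/2}$ to spare. By \eqref{3.5}, the terms with $d^2D^4u$ and $dD^3u$, with their coefficients evaluated at $u=0$, $q=0$, add up to $\rho^2\Delta^2u+2\rho\nabla\rho\cdot\nabla\Delta u$. The last term of \eqref{3.2} can be included in $\mathcal B$. This gives $F$.

The condition $h=0$ on $S_T$ is built into \eqref{3.3}. The angle condition is $|\mathbf p|+g(x+un,t)=0$, so we set
\[
\mathcal G=n\cdot q+m_0^{-1}\big(|\mathbf p|+g(x+un,t)\big).
\]
On $\Gamma$ we have $\nabla h_0=g(x,0)n=-m_0n$. Hence $\mathcal G\in C^2$, and \eqref{3.5} gives the last two relations in \eqref{3.7}.
\end{proof}

\section{Estimates of the nonlinear terms.}\label{s4}

\begin{lemma}\label{L7}
There is $C_1$ with the following property. For every $R$ and all sufficiently small $T$, depending on $R$, the conditions $\|u\|_X\le R$, $u(\cdot,0)=0$ imply
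\[
\|F[u]\|_Y+\|G[u]\|_Z\le C_1,\qquad G[u](\cdot,0)=0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L3}, $\|\ell(u)\|_Y\le\omega(T)R\le\varepsilon_0$ for small $T$. By \eqref{3.7}, $\mathcal A$ is a combination of $u$ and $\nabla u$ with smooth coefficients. Hence $\|F[u]\|_Y\le C+C\omega(T)R^2$.

On $\Gamma_T$ the gradient $\nabla u$ is bounded by $CR$ in $Z$ and is uniformly small. By interpolation it is small in $C^1(\Gamma)$, uniformly in $t$. Also $|u_t|\le R$. Thus for small $T$
\[
\|u\|_Z+\sup_t\|\nabla u\|_{C^1(\Gamma)}\le1 .
\]
Since $\mathcal G\in C^2$, the chain rule gives
\[
\|G[u]\|_Z\le C+C\sup|\mathcal G_q(x,t,u,\nabla u)|\,\|\nabla u\|_Z\le C+C\omega(T)R^2,
\]
where the supremum is over $\Gamma_T$ and over the values taken by $(u,\nabla u)$. We have used \eqref{3.7}, which also gives $G[u](\cdot,0)=0$.
\end{proof}

\begin{lemma}\label{L8}
Let both $u$ and $\tilde u$ satisfy
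\begin{equation}\label{4.1}
|u|+|\nabla u|\le\varepsilon\le\varepsilon_0,\qquad|u_t|+d^2|D^4u|\le M,
\end{equation}
and let $w=u-\tilde u$ vanish for $t\le T-\tau$, where $0<\tau\le T$. Then
\[
\|F[u]-F[\tilde u]\|+\|G[u]-G[\tilde u]\|_*\le(C_2\varepsilon+\omega_M(\tau))\,\mathcal N(w).
\]
Here $C_2$ is independent of $M$, and $\omega_M(\tau)\to0$ as $\tau\to0$ for fixed $M$.
\end{lemma}

\begin{proof}
Lemma \ref{L3}(d) bounds all arguments of $F$, so
\[
|F[u]-F[\tilde u]|\le C\varepsilon(d|D^3w|+d^2|D^4w|)+C_M|\ell(w)| .
\]
Likewise $G[u]-G[\tilde u]=b_1\cdot\nabla w+b_0w$, where $b_1$, $b_0$ are averages of $\mathcal G_q$, $\mathcal G_u$. Here $|b_1|\le C\varepsilon$, and $b_0$, $b_1$ are bounded by $C_M$ in $C^{3/4,3/8}$. Extend them to $t<0$ independently of $t$. The definition of the Slobodetskii norm gives
\[
\|b\varphi\|_*\le\sup|b|\,\|\varphi\|_*+C\|b\|_{C^{3/4,3/8}}\|\varphi\|_{L_2(\Gamma_T)} .
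\]
By (H), $\|\nabla w\|_*\le C\mathcal N(w)$. It remains to note that
\[
\|\ell(w)\|+\|w\|_*+\|\nabla w\|_{L_2(\Gamma_T)}\le\delta\mathcal N(w)+C_\delta\|w\|\le(\delta+C_\delta\tau)\,\mathcal N(w).
\]
For the first term this is Lemma \ref{L4}(b) with $r=1$. For the other two it follows from the compactness of these trace maps on $W_2^{2,1}(\Omega\times(T-2,T))$.
\end{proof}

\section{The linear problem in $L_2$.}\label{s5}

For $u\in\mathcal W$ and almost every $t$, the function $v=\rho\Delta u$ belongs to $W^1_2(\Omega)$. It vanishes on $\Gamma$, because $v/d\in L_2$. By \eqref{3.2},
\begin{equation}\label{5.1}
Au=\rho\Delta v,\qquad\rho^2\Delta^2u=Au-2\nabla\rho\cdot\nabla v+(2|\nabla\rho|^2-\rho\Delta\rho)\Delta u .
\end{equation}

\begin{proposition}\label{P9}
For $f\in L_2(\Omega_T)$ the problem
\begin{equation}\label{5.2}
Lu=f,\qquad\partial_nu=0,\qquad u(\cdot,0)=0
\end{equation}
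has a unique solution $u\in\mathcal W$, and $\mathcal N(u)\le C\|f\|$.
\end{proposition}

\begin{proof}
Multiplying the equation by $-\Delta u=-v/\rho$, we get
\begin{equation}\label{5.3}
\frac12\frac d{dt}\int_\Omega|\nabla u|^2+\int_\Omega|\nabla v|^2=-\int_\Omega f\,\frac v\rho .
\end{equation}
This identity is valid in $\mathcal W$. For $f=0$ it gives $\nabla u=0$ and then $u_t=0$, which proves uniqueness. In general, Hardy's inequality and the $W^2_2$ estimate for the Neumann problem yield
\[
\|D^2u\|+\|\nabla v\|\le C\|f\| .
\]
Multiplying by $u_t$ and integrating by parts, we get
\begin{equation}\label{5.4}
\int_\Omega u_t^2+\frac12\frac d{dt}\int_\Omega v^2=\int_\Omega u_t\,(f+2\nabla\rho\cdot\nabla v+\rho\Delta\rho\,\Delta u).
\end{equation}
Hence $\|u_t\|\le C\|f\|$.

To justify \eqref{5.4} and to prove existence, use Galerkin approximations in the eigenfunctions of the Neumann Laplacian. The span of finitely many of them is invariant under $\Delta$, so both \eqref{5.3} and \eqref{5.4} hold for the approximations. A weak limit $u\in W_2^{2,1}$ satisfies the same bounds, the initial and boundary conditions, and
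\[
\int_\Omega(u_t-f)\varphi=\int_\Omega\nabla v\cdot\nabla(\rho\varphi),\qquad\varphi\in W^1_2(\Omega).
\]
Thus $Lu=f$. Now \eqref{5.1} bounds $\|d^2\Delta^2u\|$, and Lemma \ref{L4}(a) completes the estimate.
\end{proof}

We localise this estimate near a point $x_0\in\Gamma$. For $0<r\le r_*$ put
\[
\psi=|x-d\nabla d-x_0|^2+d^2,\qquad\eta_r=(1+\psi/r^2)^{-N}.
\]
In the collar $x-d\nabla d$ is the projection onto $\Gamma$, so $\partial_n\eta_r=0$. Moreover $\psi\approx|x-x_0|^2$, and
\begin{equation}\label{5.5}
|D^k\eta_r^{\pm1}|\le C\eta_r^{\pm1}(r+|x-x_0|)^{-k},\qquad k\le4 .
\end{equation}

\begin{lemma}\label{L10}
Let $u\in\mathcal W$ on a time interval of length at most $\min(1,4r^2)$. Suppose that $\partial_nu=0$ and that $u$ vanishes at the initial time. Then, uniformly in $x_0$ and $r$,
\[
r^{-2}\|\eta_ru\|+r^{-1}\|\nabla(\eta_ru)\|+\mathcal N(\eta_ru)\le C\|\eta_rLu\| .
\]
\end{lemma}

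\begin{proof}
Let $w=\eta_ru$. By \eqref{3.2} and \eqref{5.5},
\[
|Lw-\eta_rLu|\le C\big(\min(1,d/r)(|D^2w|+d|D^3w|)+r^{-1}|\nabla w|+r^{-2}|w|\big).
\]
Proposition \ref{P9} and Lemma \ref{L4}(b) give
\[
r^{-1}\|\nabla w\|+\mathcal N(w)\le C(\|\eta_rLu\|+r^{-2}\|w\|)
\]
on every initial subinterval. Let $z(t)$ be the value of $\|w\|^2$ on the subinterval ending at $t$. Since $z'(t)\le4r^2\|w_t\|^2$ on that subinterval, we have $z'\le Cr^2\|\eta_rLu\|^2+Cr^{-2}z$. Gronwall's inequality gives $\|w\|\le Cr^2\|\eta_rLu\|$.
\end{proof}

\section{The Schauder estimate for the linear problem.}\label{s6}

Let $\mathcal P$ be the finite-dimensional space spanned by the polynomials in $x$ of degree at most two and by $t$, $d^2$ and $\sigma=d^2\log d$. The gradient of $d^2D^4\sigma$ is $O(\Lambda)$, so $\mathcal P\subset X$ by Lemma \ref{L2}.

\begin{lemma}\label{L11}
Let $x_0\in\Gamma$ and $r^2\le t_0\le1$. Let $u\in\mathcal W$ on $\Omega\times(t_0-r^2,t_0)$ satisfy
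\[
Lu=0,\qquad\partial_nu=0,\qquad\|\eta_ru\|\le Mr^{2+(N+2)/2}.
\]
Then there is $P\in\mathcal P$ with $\|P\|_X\le CM(1+|\log r|)$ such that
\[
|u-P|\le CMr^{-1/2}\big(|x-x_0|+|t-t_0|^{1/2}\big)^{5/2}
\]
for $|x-x_0|\le r$ and $t_0-r^2/4\le t\le t_0$.
\end{lemma}

\begin{proof}
Pass to the variables $(x-x_0)/r$, $(t-t_0)/r^2$ and to the functions $u/(Mr^2)$, $d/r$, $\rho/r$, keeping the notation. The operator $L$ retains its form. Let $U_s$ be the intersection of the rescaled domain with $B_s(0)$. In $U_4$ the following hold uniformly in $r\le1$: the $C^3$ bounds of the boundary, the bounds \eqref{3.1}, the bounds for the derivatives of $d$, and $|\nabla d|^2=1+O(d)$. All estimates below are therefore uniform. Put
\[
E_p(\phi;s)=\|\phi\|_{W^2_p(U_s)}+\|dD^3\phi\|_{L_p(U_s)}+\|d^2D^4\phi\|_{L_p(U_s)} .
\]

\emph{Step 1: time derivatives.} If $\zeta(t)$ vanishes near the initial time, then $L(\zeta u)=\zeta'u$. So Lemma \ref{L10} bounds the weighted norms of $u_t$, $D^2u$, $dD^3u$, $d^2D^4u$ on a shorter interval by the weighted norm of $u$. Difference quotients in $t$ solve the same homogeneous problem, so the argument can be iterated. By the Sobolev embedding in $t$, the functions $\phi_j=\partial_t^ju(\cdot,t)$, $-1/4\le t\le0$, satisfy
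\[
E_2(\phi_j;4)\le C_j,\qquad\partial_n\phi_j=0,\qquad A\phi_j=-\phi_{j+1}.
\]

\emph{Step 2: higher integrability.} For $s'<s\le4$, $2\le p<\infty$ and $\partial_n\phi=0$ we claim that
\begin{equation}\label{6.1}
E_p(\phi;s')\le C\big(\|A\phi\|_{L_p(U_s)}+E_2(\phi;s)\big).
\end{equation}
We shrink the radius slightly at each stage. The function $v=\rho\Delta\phi$ vanishes on the boundary. Moreover $\Delta v=A\phi/\rho\in W_p^{-1}$, by Hardy's inequality with the conjugate exponent. By (P), $v\in W^1_p$. By Hardy's inequality again, $\Delta\phi=v/\rho\in L_p$, and (P) gives $\phi\in W^2_p$. Finally \eqref{5.1} and Lemma \ref{L4}(a) give \eqref{6.1}.

By \eqref{6.1} and the Sobolev embedding, a bound for $E_p(\phi_{j+1};s)$ implies a bound for $E_{p_1}(\phi_j;s')$ whenever $1/p_1\ge1/p-1/N$. After finitely many steps,
\begin{equation}\label{6.2}
E_p(\phi_j;3)\le C_{j,p}\qquad\text{for all }j\text{ and all }p<\infty .
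\end{equation}
In particular $u_t$, $\nabla u_t$ and $u_{tt}$ are bounded in $U_2$, so in $U_1$
\begin{equation}\label{6.3}
|u(x,t)-u(x,0)-t\,u_t(0,0)|\le C|t|(|x|+|t|).
\end{equation}

\emph{Step 3: the singular term.} Fix $t=0$ and put $b=-u_t/(2a^2)$. By \eqref{3.1} and \eqref{6.2}, the functions $a$, $b$ are bounded in $U_2$, and
\begin{equation}\label{6.4}
d^{k-1}D^ka,\ \ d^{k-1}D^kb\in L_p(U_2),\qquad1\le k\le4,\quad p<\infty .
\end{equation}
We compute $\rho\Delta(b\sigma)=ab|\nabla d|^2(2d\log d+3d)+\mathcal R$, where
\[
\mathcal R=ad^2(2\log d+1)(b\Delta d+2\nabla d\cdot\nabla b)+ad^3\log d\,\Delta b .
\]
By \eqref{6.4}, $\mathcal R\in W^2_p$ for all $p<\infty$. In the Laplacian of the first term, the only contribution outside $L_p$ is $2ab|\nabla d|^4/d$. Since $|\nabla d|^4=1+O(d)$,
\[
\Delta(\rho\Delta(b\sigma))=\frac{2ab}d=-\frac{u_t}\rho=\Delta(\rho\Delta u)\qquad\text{modulo }L_p .
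\]
Thus $v_1=\rho\Delta(u-b\sigma)$ lies in $W^1_2$, vanishes on the boundary, and has $\Delta v_1\in L_p$. Take $p=2N$. By (P), $v_1\in W^2_p\subset C^{3/2}$ in a smaller set $U_s$. Hence $\Delta(u-b\sigma)=a^{-1}v_1/d\in C^{1/2}$ there. Since $\partial_n(u-b\sigma)=0$, a last application of (P) bounds $u-b\sigma$ in $C^{5/2}(U_{3/2})$.

Let $P_2$ be the quadratic Taylor polynomial of $u-b\sigma$ at the origin. As $b\in C^{3/4}$, we have $|(b-b(0))\sigma|\le C|x|^{5/2}$. Together with \eqref{6.3}, this shows that $P_2+b(0)\sigma+t\,u_t(0,0)$ approximates $u$ up to $C(|x|+|t|^{1/2})^{5/2}$. Its coefficients are bounded. On returning to the original variables, $r^2(d/r)^2\log(d/r)=\sigma-d^2\log r$ produces the factor $1+|\log r|$.
\end{proof}

\begin{proposition}\label{P12}
If $f\in Y$, then the solution of \eqref{5.2} belongs to $X$, and $\|u\|_X\le C\|f\|_Y$.
\end{proposition}

\begin{proof}
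Extending $f$ by $f(\cdot,T)$, we may assume that $T=1$. Let $\|f\|_Y=1$. Fix $x_1\in\Omega$, let $r=\operatorname{dist}(x_1,\Gamma)$, and let $x_0\in\Gamma$ be a nearest point. Fix $t_0\in[\min(4r^2,1),1]$ and put
\[
K=B_{r/2}(x_1)\times\begin{cases}(t_0-r^2,t_0),&t_0>4r^2,\\(0,t_0),&t_0\le4r^2.\end{cases}
\]
The function $\hat u=u-f(x_0,t_0)t$ solves \eqref{5.2} with the right hand side $\hat f=f-f(x_0,t_0)$. By \eqref{2.1}, $|\hat f|\le C(|x-x_0|+|t-t_0|^{1/2})^\alpha$.

Let $r_k=2^kr$. Divide $(0,t_0)$ into its intersections with the intervals
\[
I_0=(t_0-4r^2,t_0),\qquad I_k=(t_0-4r_k^2,t_0-r_k^2),\quad k\ge1 .
\]
Only $k=0$ and those $k\ge1$ with $r_k^2<t_0$ occur. Let $u_k$ solve \eqref{5.2} on $(0,t_0)$ with the right hand side $\hat f\,\mathbf 1_{I_k}$. By uniqueness, $\hat u=\sum u_k$, and $u_k$ vanishes before $I_k$. Since
\[
\int_\Omega\eta_{r_k}^2(r_k+|x-x_0|)^{2\alpha}dx\le Cr_k^{N+2\alpha},
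\]
Lemma \ref{L10} gives
\[
\|\eta_{r_k}u_k\|\le Cr_k^{2+\alpha+(N+2)/2}.
\]
For $k\ge1$ we have $Lu_k=0$ on $(t_0-r_k^2,t_0)$. Lemma \ref{L11} with $M=Cr_k^\alpha$ provides $P_k\in\mathcal P$ such that
\[
\|P_k\|_X\le Cr_k^\alpha(1+|\log r_k|),\qquad|u_k-P_k|\le Cr_k^{\alpha-1/2}r^{5/2}\ \text{ in }K .
\]
Both bounds can be summed over $2r\le r_k\le1$, the first because $\alpha>0$ and the second because $\alpha<1/2$. So $P=\sum_{k\ge1}P_k$ and $w=\hat u-P$ satisfy
\begin{equation}\label{6.5}
\|P\|_X\le C,\qquad\|w\|_{L_2(K)}\le Cr^{2+\alpha+(N+2)/2},\qquad\langle Lw\rangle\le C .
\end{equation}
If $t_0\le4r^2$, then $P=0$ and $w(\cdot,0)=0$.

Now consider $r^{-2-\alpha}w(x_1+rx,t_0+r^2t)$. It solves an equation of the type considered in (S). By \eqref{6.5}, its $L_2$ norm and the $C^{\gamma,\gamma/4}$ seminorm of the right hand side are bounded. Testing the equation with a bump function bounds an average of the right hand side, and hence its supremum. Thus (S) bounds the rescaled function in $C^{4+\gamma,1+\gamma/4}$.

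Scale back and add $P+f(x_0,t_0)t$. Since $x_1$ and $t_0$ are arbitrary, $u_t$ and $d^2D^4u$ satisfy the hypothesis of Lemma \ref{L2} with $M=C$. At $t=0$ they equal $f$ and $0$, so they are also bounded.
\end{proof}

\begin{theorem}\label{T13}
There is $C_0$, independent of $T\le1$, with the following properties.

(a) If $w\in\mathcal W$ and $w(\cdot,0)=0$, then $\mathcal N(w)\le C_0(\|Lw\|+\|\partial_nw\|_*)$.

(b) If $f\in Y$, $G\in Z$ and $G(\cdot,0)=0$, then the problem $Lu=f$, $\partial_nu=G$, $u(\cdot,0)=0$ has a unique solution $u\in X$, and $\|u\|_X\le C_0(\|f\|_Y+\|G\|_Z)$.
\end{theorem}

\begin{proof}
Subtract the function $V$ of Lemma \ref{L5} and apply Propositions \ref{P9} and \ref{P12}.
\end{proof}

\section{The proof of Theorem \ref{T1}.}\label{s7}

\textbf{Existence.} Fix $\varepsilon\le\varepsilon_0$ with $C_0C_2\varepsilon\le1/4$, and put
\[
R=C_0C_1,\qquad\mathbb B=\{u\in X:\ u(\cdot,0)=0,\ \|u\|_X\le R\}.
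\]
By the Arzel\`a--Ascoli theorem, $\mathbb B$ is closed in $\mathcal W$. So it is complete in the metric $\mathcal N$. Choose $T_0$ so small that for $T\le T_0$ Lemma \ref{L7} applies, $|u|+|\nabla u|\le\varepsilon/2$ on $\mathbb B$, and $C_0\omega_R(T)\le1/4$ in Lemma \ref{L8}.

To $u\in\mathbb B$ assign the solution of the linear problem with the data $F[u]$, $G[u]$. By Lemma \ref{L7} and Theorem \ref{T13}(b), this map takes $\mathbb B$ into itself. By Lemma \ref{L8} and Theorem \ref{T13}(a), it is a contraction with constant $1/2$. Its fixed point $u$ solves \eqref{3.6}, and \eqref{3.3} defines a regular solution of \eqref{1.1}--\eqref{1.3}.

\medskip
\noindent\textbf{Regularity.} Since $\xi=n$ on $\Gamma$, Lemma \ref{L3}(c) gives the assertion on $S_T$. In the fixed domain, $h\circ\Phi=h_0+\theta u\in X$. By \eqref{3.4} and the expression for $D_y^4h$ in the proof of Lemma \ref{L6}, the functions $h_t\circ\Phi$ and $d^2(D^4_yh)\circ\Phi$ belong to $Y$. The map $\Phi(\cdot,t)$ is bi-Lipschitz, and $|\Phi^{-1}(y,t)-\Phi^{-1}(y,\bar t)|\le C|t-\bar t|$. In view of \eqref{2.1}, the seminorms \eqref{1.4} therefore remain finite in the variables $(y,t)$, with the weight $d\circ\Phi^{-1}$. Thus $h\in C^{4+\gamma,\frac{4+\gamma}4}_{2,\gamma/2}(\overline Q)$.

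\medskip
\noindent\textbf{Uniqueness.} Let $(\widetilde Q,\tilde h)$ be another regular solution, with $\tilde h$ extended as a $C^1$ function. Since $\nabla\tilde h\ne0$ on the lateral boundary, $\widetilde Q$ is given near it by the inequality $\tilde h>0$. Let $t_1\ge0$ be the largest time up to which the two solutions coincide, and suppose that $t_1<T$. The equation
\[
\tilde h(x+s\xi(x),t)-h_0(x)-\theta(x)s=0
\]
has the root $s=u(x,t_1)$ at $t=t_1$, and the derivative in $s$ there is $-m\ne0$. By the implicit function theorem this root continues to a $C^1$ function $\tilde u$ on $\overline\Omega\times[t_1,t_1+\tau]$. For small $\tau$ we have $|\tilde u|+|\nabla\tilde u|\le\varepsilon$. Put $\tilde u=u$ for $t\le t_1$, and $\widetilde\Phi=x+\tilde u\xi$.

For small $\tau$ we also have $\widetilde\Phi(\Omega,t)=\widetilde Q_t$. Indeed, the two sets agree outside a thin neighbourhood of $\partial Q_{t_1}$. That neighbourhood is filled by segments $x+sn(x)$, $x\in\Gamma$, along which $\tilde h$ strictly decreases. On each segment both sets are given by $s<\tilde u(x,t)$. Hence $\tilde u$ solves \eqref{3.6} on $[0,t_1+\tau]$.

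The distance from $\widetilde\Phi(x,t)$ to $\partial\widetilde Q_t$ is comparable with $d(x)$. Integrating the bound for $D^4\tilde h$ in a direction transversal to the boundary, we find that $dD^3\tilde h$ and $d^{1/2}D^2\tilde h$ are bounded. The same is true of $h_0$. The second formula in \eqref{3.4} expresses $\nabla\tilde u$ through $\tilde u$, $\nabla\tilde h\circ\widetilde\Phi$ and $\nabla h_0$. Differentiating it three times, we bound successively $d^{1/2}D^2\tilde u$, $dD^3\tilde u$ and $d^2D^4\tilde u$. Thus $u$ and $\tilde u$ satisfy \eqref{4.1} with some $M$.

Keeping $M$ fixed, decrease $\tau$ so that $C_0\omega_M(\tau)\le1/4$. Theorem \ref{T13}(a) and Lemma \ref{L8} on $[0,t_1+\tau]$ give
\[
\mathcal N(u-\tilde u)\le\tfrac12\,\mathcal N(u-\tilde u).
\]
So the two solutions coincide up to the time $t_1+\tau$, contrary to the choice of $t_1$. Theorem \ref{T1} is proved.

\end{document}
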